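\documentclass{article}
\usepackage[a4paper, margin=1.3in]{geometry}
\usepackage{microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma]{lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}

\title{A Linear-Time Approximation Scheme for\\ Capacitated Vehicle Routing in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In {\sc Capacitated Vehicle Routing}, vehicles of capacity $Q$ must deliver goods from a depot to clients while traveling as little as possible. For trees with splittable demands, Becker~\cite{becker} gave a $4/3$-approximation. Mathieu and Zhou~\cite{mz} later achieved ratio $1+\eps$ in time polynomial in $Q$ and the number $n$ of vertices, with a degree that grows with $1/\eps$. We give a deterministic $(1+\eps)$-approximation that uses $2^{\mathrm{poly}(1/\eps)}\cdot n$ arithmetic operations, regardless of the capacity, demands and edge lengths. This removes both the dependence on $Q$ and the dependence of the degree on $\eps$. Under the Exponential Time Hypothesis, a factor exponential in $1/\eps$ is unavoidable.
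\end{abstract}

\section{Intro}

A delivery vehicle holds a limited load, so serving many clients takes many trips from the depot. Planning these trips combines a routing problem with a packing problem, and the packing remains difficult even when the road network is a tree.

An instance of {\sc Capacitated Vehicle Routing} consists of a graph with $n$ vertices and nonnegative integer edge lengths, a \emph{depot} $r$, a nonnegative integer \emph{demand} $d(v)$ at each vertex, and a positive integer \emph{capacity} $Q$. Vertices of positive demand are \emph{clients}. A \emph{tour} is a closed walk through $r$ that delivers at most $Q$ units in total to clients on the walk. We seek tours of least total length that meet every demand. This paper concerns the \emph{splittable} variant, in which several tours may share a client. It includes the case of unit demands. All numbers are written in binary.

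The problem is NP-hard in trees~\cite{labbe}. Hamaguchi and Katoh~\cite{hamaguchi} obtained ratio $3/2$, Asano, Katoh and Kawashima~\cite{asano} obtained $(\sqrt{41}-1)/4$, and Becker~\cite{becker} obtained $4/3$. All three use the same lower bound, which cannot certify a ratio below $4/3$~\cite{asano}.

Mathieu and Zhou~\cite{mz} passed this barrier with a polynomial-time approximation scheme (PTAS) for unit demands. Their result has two limitations. First, the exponent of $n$ in the running time grows with $1/\eps$. Second, they handle general demands by expanding each client into unit clients, so the time is polynomial in $Q$ rather than in $\log Q$~\cite[Corollary~2]{mz}. To our knowledge, $4/3$ has therefore remained the best ratio achieved in polynomial time for the problem as stated above. We remove both limitations.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
For every $\eps\in(0,1)$, there is a deterministic $(1+\eps)$-approximation for splittable {\sc Capacitated Vehicle Routing} in trees that uses $2^{O(\eps^{-25})}\cdot n$ arithmetic operations. Its bit complexity is $2^{O(\eps^{-25})}$ times a fixed polynomial in the input length.
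\end{restatable}

Thus the problem has an \emph{efficient} PTAS, which appears to be new even for unit demands. We have not optimized the exponent $25$. A short reduction shows that it cannot be brought below $1$.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Unless the Exponential Time Hypothesis fails, no approximation scheme for splittable {\sc Capacitated Vehicle Routing} in trees runs in time $2^{o(1/\eps)}$ times a fixed polynomial in the input length.
\end{restatable}

\subsection{Related Work}

In general metrics, the classical approach is the tour partitioning of Haimovich and Rinnooy Kan~\cite{haimovich}, which cuts a traveling salesman tour into stretches that fit in a vehicle. Recent preprints give a $2$-approximation for splittable demands in general metrics~\cite{zhao} and a PTAS in the Euclidean setting~\cite{friggstad}.

In trees, Becker and Paul~\cite{beckerpaul} gave an approximation scheme that may exceed the capacity by a factor $1+\eps$. Jayaprakash and Salavatipour~\cite{js} respected the capacity at the price of quasi-polynomial time. The PTAS of Mathieu and Zhou~\cite{mz}, which is the closest work to ours, builds on both. For \emph{unsplittable} demands in trees, a ratio below $3/2$ is NP-hard to achieve and $3/2+\eps$ is attainable~\cite{mzunsplit}. Our results do not address that variant.

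\subsection{Techniques}

Like the algorithms of~\cite{asano,becker}, ours modifies the tree until its branches can be handled one at a time. In our case the branches end up having constant size. There are three stages.

The first stage moves demand to a geometric sequence of depths and produces a tree of bounded height in which every edge is long relative to its depth. It uses tour partitioning~\cite{haimovich} and Baker's shifting technique~\cite{baker}. Mathieu and Zhou~\cite{mz} also use shifting and reduce the height, by a different construction. Moving clients to a few locations and limiting how tours share them appears in the Euclidean work of Adamaszek, Czumaj and Lingas~\cite{acl}.

The second stage is the source of the linear running time. We replace each vertex with a large subtree by several copies and deal its children among the copies pseudorandomly. Each copy then sees nearly the same distribution of loads as the original vertex does in a good solution, although the algorithm does not know that distribution. The tours can therefore be reassembled at the copies at little cost. This operation is a lossy relative of the \emph{unzip} operation in~\cite{becker}. We derandomize it with two standard tools, expanders and pairwise independence.

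The resulting branches have size $2^{\mathrm{poly}(1/\eps)}$, so exhaustive search would be doubly exponential. The third stage uses a dynamic program based on the linear grouping of Fernandez de la Vega and Lueker~\cite{fl}, as adapted to subtours in~\cite{js,mz}. The same grouping idea enters our analysis of the second stage. The programs in~\cite{js,mz} try all $Q$ possible loads. We show that it suffices to try loads that are short combinations of demands, $Q$, and numbers with few significant bits. A theorem of Frank and Tardos~\cite{ft} then removes the remaining dependence on $\log Q$.

\section{Preliminaries}

Trees are rooted at the depot $r$. The \emph{depth} $h(x)$ is the distance from $r$ to $x$, and $T_x$ is the subtree rooted at $x$. For $x\ne r$, the edge from $x$ to its parent is the \emph{stem} of $x$ and has length $l(x)$. The \emph{branch} of $x$ is $T_x$ together with the stem, and it is a \emph{root branch} if $x$ is a child of $r$. The \emph{height} of a tree is the largest number of edges on a path from $r$. We also regard edges as segments made of points, and write $l(Z)$ for the total length of a set $Z$ of points. A point counts as lying both above and below itself.

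We halve all costs. A tour is then described by its deliveries, and it costs the length of the union of the paths from $r$ to the clients it serves. A tour is \emph{direct} if it serves a single client. The optimal cost $\OPT$ is additive over root branches. A solution is output as a list of tours, in which identical direct tours may be given once with a multiplicity. The arithmetic operations we count are addition, subtraction, multiplication, integer division, comparison, binary shifts and finding the leading bit.

The \emph{incidence graph} of a solution joins each tour to the clients it serves. Suppose that we prescribe which clients each tour may serve. By the max-flow min-cut theorem, feasible deliveries exist exactly when
\begin{equation}\label{eq:hall}
d(U)\le Q\cdot\bigl|\{\text{tours that may serve a client of }U\}\bigr|\qquad\text{for every set $U$ of clients},
\end{equation}
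and they can then be chosen integral. Alternately raising and lowering deliveries around a cycle removes an edge of the incidence graph without raising the cost. Hence this graph can be made a forest, as observed by Dror and Trudeau~\cite{dror}.

We assume that $1/\eps$ is a power of two and at least $16$, and prove ratio $1+28\eps$. Rescaling $\eps$ then gives Theorem~\ref{thm:main}. Throughout,
\[
\delta=\eps^3,\qquad \gamma=\eps^4/4,\qquad \Lambda=2/\eps^4 .
\]

\subsection{Lower Bounds}

A tour costs at least the depth of any client that it serves, and it delivers at most $Q$ units. This gives the radial bound~\cite{haimovich}
\begin{equation}\label{eq:radial}
\sum_v d(v)h(v)/Q\le \OPT .
\end{equation}
Call an instance \emph{coarse} if its clients are exactly its leaves, every demand is at most $Q$, and $l(x)\ge\gamma h(x)$ for all $x\ne r$. Every stem of a client is used by some tour, so a coarse instance also satisfies
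\begin{equation}\label{eq:depths}
\sum_{v\text{ client}}h(v)\le \OPT/\gamma .
\end{equation}

\subsection{Tour Partitioning}

We need the standard tour-partitioning estimate in the following form.

\begin{lemma}\label{lem:interval}
Let $U_1,\dots,U_k$ be nonempty sets of clients below a point $x$ such that, in depth-first order, no client of $U_i$ comes after a client of $U_{i+1}$. Let $u_i$ be the first client of $U_i$, let $C_i$ be the union of the paths from $x$ to $U_i$, and let $C=\bigcup_i C_i$. For any finite union $G$ of segments,
\[
\sum_{i=1}^k l(C_i\setminus G)\le l(C\setminus G)+\sum_{i=2}^k\bigl(h(u_i)-h(x)\bigr).
\]
\end{lemma}
\begin{proof}
The clients below a point $p$ are consecutive in depth-first order. So if $p$ lies in $C_i$ and also in an earlier set $C_{i'}$, then $u_i$ is below $p$. Charge the first occurrence of each $p\notin G$ to $C\setminus G$, and a later occurrence in $C_i$ to the path from $x$ to $u_i$.
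\end{proof}

\begin{lemma}\label{lem:sparse}
For every positive integer $\Delta$, a coarse instance has a solution of cost at most $(1+\frac1{\gamma\Delta})\OPT$, with integer deliveries, in which each client is served by at most $1/\gamma$ tours and each tour serves at most $\Delta$ clients.
\end{lemma}
\begin{proof}
Take an optimal solution. If more than $1/\gamma$ tours served $v$, removing $v$ from all of them would save more than $l(v)/\gamma\ge h(v)$. One direct tour can serve $v$ at cost $h(v)$, so this does not happen.

Let a tour $t$ serve $v_1,v_2,\dots$ in depth-first order. Choose a residue modulo $\Delta$ and start a new tour at each $v_i$ whose index has that residue. By Lemma~\ref{lem:interval}, the best residue adds at most
$\sum_i h(v_i)/\Delta\le\sum_i l(v_i)/(\gamma\Delta)\le\cost(t)/(\gamma\Delta)$.
\end{proof}

\subsection{Operations}

We modify instances by three operations on a vertex $x\ne r$.
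\begin{itemize}
\item {\bf Detach}: Replace the stem of $x$ by an edge $(r,x)$ of length $h(x)$.
\item {\bf Sprout}: Move the demand of $x$ to $\lceil d(x)/Q\rceil$ new leaf children of $x$, with stems of length $2\gamma h(x)$. Each leaf but the last receives demand exactly $Q$.
\item {\bf Split}: Partition the children of $x$ into nonempty parts. Replace $x$, which must have no demand, by one copy for each part. Every copy has the same parent and stem length as $x$.
\end{itemize}
In each case, a solution of the new instance is a solution of the old one with no greater cost. Unlike the safe operations of~\cite{asano,becker}, these do not preserve a lower bound, so we will bound the growth of $\OPT$ directly. Splitting preserves depths, height and coarseness.

\section{Algorithm}

Let $T$ be the input tree. We contract edges of length zero, serve any demand at the depot for free, delete branches without demand, and multiply all lengths by $4$. Now every edge has positive length, every leaf is a client, and every client has depth at least $4$.

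\subsection{The Layered Tree}

The \emph{trunk} $S$ consists of the points $p$ of $T$ that have a point of depth at least $h(p)/(1-\eps)$ below them. It is a subtree containing $r$, whose leaves may lie inside edges of $T$. Let $W=l(T\setminus S)$. For a client $v$, let $p(v)$ be the lowest point of $S$ above $v$. Then $h(p(v))\ge(1-\eps)h(v)\ge2$.

The \emph{levels} $0=\lambda_0<\lambda_1<\cdots$ are the multiples of $\delta$ in $[0,1)$ and the numbers $2^a(1+i\delta)$ for integers $a\ge0$ and $0\le i<1/\delta$. For $j\ge1$ they satisfy
\begin{equation}\label{eq:levels}
\lambda_{j+1}-\lambda_j\ \ge\ \lambda_j-\lambda_{j-1}\ \ge\ \delta\lambda_j/2,
\qquad\text{and}\qquad
\lambda_{j+1}\le(1+\delta)\lambda_j\ \text{ if }\lambda_j\ge1 .
\end{equation}
If $\lambda_{j+1}\le h(p(v))<\lambda_{j+2}$, the \emph{anchor} of $v$ is the point $x$ above $v$ at depth $\lambda_j$. We have $h(x)\ge1$ and
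\begin{equation}\label{eq:anchor}
h(v)\le\frac{(1+\delta)^2}{1-\eps}\,h(x)\le(1+2\eps)h(x).
\end{equation}

The \emph{layered tree} $T'$ has a vertex for each point of $T$ that is above some anchor and whose depth is a level. A vertex at depth $\lambda_j$, for $j\ge1$, is joined to its ancestor at depth $\lambda_{j-1}$ by its own edge of length $\lambda_j-\lambda_{j-1}$. Each anchor carries the total demand of its clients. The algorithm will construct only the parts of $T'$ that it needs.

For a solution $\X$ of $T'$, let $k_x$ be the number of tours that serve anchor $x$. The \emph{overlap} of $\X$ is $\omega(\X)=\sum_x(k_x-1)h(x)$, where the sum is over anchors. The first lemma reduces $T$ to $T'$.

\begin{restatable}{lemma}{lemlayer}\label{lem:layer}
We have $\OPT(T')+W\le\OPT(T)$. Conversely, given the anchors, any solution $\X$ of $T'$ can be converted into a solution of $T$ of cost at most
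\[
(1+2\eps)\cost(\X)+2\eps\,\omega(\X)+(1+4\eps)W ,
\]
using a number of operations linear in $n$ plus the size of $\X$.
\end{restatable}

The next two lemmas reduce $T'$ to coarse instances of constant size, and the last one solves those instances.

\begin{restatable}{lemma}{lemslice}\label{lem:slice}
With $2^{O(1/\eps)}n$ operations we can compute the anchors and, for each $\sigma\in\{0,\dots,\Lambda-1\}$, a collection $D_\sigma$ of direct tours in $T'$ and a coarse instance $I_\sigma$ of height at most $\Lambda+1$, such that:
\begin{enumerate}
\item[(i)] each anchor $x$ is either served by $\lceil d(x)/Q\rceil$ tours of $D_\sigma$ or represented by $\lceil d(x)/Q\rceil$ leaves of $I_\sigma$;
\item[(ii)] $D_\sigma$ and any solution of $I_\sigma$ together give a solution of $T'$ with no greater cost;
\item[(iii)] for some $\sigma$, $\cost(D_\sigma)+\OPT(I_\sigma)\le(1+\eps)^3\OPT(T')$.
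\end{enumerate}
\end{restatable}

\begin{restatable}{lemma}{lemsplit}\label{lem:split}
Let $I$ be a coarse instance with $n'$ vertices and height at most $\Lambda+1$. With $2^{O(\eps^{-5})}n'$ operations we can list instances obtained from $I$ by splits, such that every root branch of every listed instance has $2^{O(\eps^{-5})}$ vertices, and some listed instance $J$ has $\OPT(J)\le(1+\eps)^2\OPT(I)$.
\end{restatable}

\begin{restatable}{lemma}{lemsmall}\label{lem:small}
For a coarse instance with $\nu$ vertices, $(\nu/\eps)^{O(\eps^{-20})}$ operations suffice to find a solution of cost at most $(1+\eps)^3\OPT$ whose incidence graph is a forest.
\end{restatable}

These four lemmas imply the main result.

\thmmain*
\begin{proof}
For each $\sigma$, and each instance $J$ that Lemma~\ref{lem:split} lists for $I_\sigma$, solve the root branches of $J$ separately by Lemma~\ref{lem:small} and add the tours $D_\sigma$. Keep the cheapest outcome, and let $\X$ be the corresponding solution of $T'$. By Lemmas~\ref{lem:slice}--\ref{lem:small}, $\cost(\X)\le(1+\eps)^8\OPT(T')$.

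We claim that $\omega(\X)\le2\cost(\X)$. The incidence graph of the chosen solution of $J$ is a forest. Writing $\deg$ for degree in this forest, Lemma~\ref{lem:slice}(i) gives
\[
k_x-1\ \le\ d(x)/Q+\sum_{v\text{ represents }x}(\deg(v)-1).
\]
By~\eqref{eq:radial}, the terms $d(x)/Q$ contribute at most $\cost(\X)$ to the overlap. Now root each tree of the forest at a tour. A client $v$ representing $x$ has $\deg(v)-1$ children, each of which is a tour costing at least $h(x)$ in $T'$. No tour has two parents, so the remaining terms also contribute at most $\cost(\X)$. This proves the claim.

Lemma~\ref{lem:layer} now gives a solution of $T$ of cost at most
\[
(1+6\eps)\cost(\X)+(1+4\eps)W\le(1+\eps)^{14}\bigl(\OPT(T')+W\bigr)\le(1+28\eps)\OPT(T).
\]

In total we solve $2^{O(\eps^{-5})}n$ root branches, each with $2^{O(\eps^{-25})}$ operations. This dominates the running time. Every number that occurs has length polynomial in the input length and $2^{\eps^{-5}}$, which gives the bit complexity.
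\end{proof}

Section~\ref{sec:layer} proves Lemmas~\ref{lem:layer} and~\ref{lem:slice}, Section~\ref{sec:split} proves Lemma~\ref{lem:split}, and Section~\ref{sec:small} proves Lemma~\ref{lem:small}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Layering and Slicing}\label{sec:layer}

\lemlayer*
\begin{proof}
Take an optimal solution of $T$ and move each delivery to the anchor of its client. Suppose that a tour $t$ now uses the stem of a vertex $y$ of $T'$ at depth $\lambda_j$. Then $y$ is above the anchor of some client $v$ of $t$, so $h(p(v))\ge\lambda_{j+1}$. Charge the stem to the part of the path from $y$ to $p(v)$ between depths $\lambda_j$ and $\lambda_{j+1}$. This part lies in $S$ and on the original tour, and by~\eqref{eq:levels} it is at least as long as the stem. Different stems of $t$ are charged to internally disjoint parts. Hence $\OPT(T')$ is at most what the optimal solution pays inside $S$. That solution pays at least $W$ outside $S$, which proves the first assertion.

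For the converse, consider each anchor $x$. Lay out the demands of its clients in depth-first order. Give the $k_x$ tours serving $x$ consecutive intervals of this demand, of sizes equal to their deliveries at $x$. This takes one scan, since a run of identical direct tours within one client is found by a division.

Let $R_t\subseteq T$ be the union of the paths from $r$ to the anchors that $t$ serves, so that $\sum_t l(R_t)\le\cost(\X)$. Let $C_x\subseteq T$ be the union of the paths from $x$ to its clients, and let $G_x$ be the intersection of the sets $R_t$ over the tours serving $x$. Each tour $t$ follows $R_t$ and adds paths from its anchors to the clients it received. The added paths at $x$ cost nothing within $G_x$. By Lemma~\ref{lem:interval} and~\eqref{eq:anchor}, the total cost is at most
\begin{equation}\label{eq:lift}
\cost(\X)+2\eps\,\omega(\X)+\sum_x l(C_x\setminus G_x).
\end{equation}

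All clients below a point outside $S$ have the same anchor. Such a point lies in only one set $C_x$, so these points contribute at most $W$ to the last sum.

Call $p\in S$ \emph{bad} if $p\in C_x\setminus G_x$ for some anchor $x$. If $h(x)=\lambda_j$, then $\lambda_j\le h(p)<\lambda_{j+2}$. Thus $p$ is counted for at most two anchors, and $h(p)-h(x)\le2\delta h(p)$. Let $f(p)$ be the number of tours $t$ with $p\in R_t$. This function is non-increasing along every path from $r$. Moreover $f(p)<f(x)$, because some tour serving $x$ misses $p$.

The bad points with $f(p)\ge1/\eps$ have total length at most $\eps\sum_t l(R_t)\le\eps\cost(\X)$. To bound the others, fix a leaf $z$ of $S$ and an integer $0\le i<1/\eps$. The points with $f=i$ on the path from $r$ to $z$ form an interval. For a bad point in this interval, the anchor $x$ lies above the interval, so the point is within $2\delta h(z)$ of the interval's top. The remaining bad points therefore have total length at most $(2\delta/\eps)\sum_z h(z)$.

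Below each leaf $z$ of $S$ there is a path of length at least $\eps h(z)$ that meets $S$ only at $z$, and these paths are disjoint. So $\sum_z h(z)\le W/\eps$, and the preceding bound is at most $2\delta W/\eps^2=2\eps W$. The last sum in~\eqref{eq:lift} is thus at most $W+2(\eps\cost(\X)+2\eps W)$, as required.
\end{proof}

\lemslice*
\begin{proof}
Form $T'_\sigma$ from $T'$ by detaching every vertex of depth $\lambda_j$ with $j\ge1$ and $j\equiv\sigma\pmod\Lambda$, and then deleting branches without demand. Detaching $x$ adds at most $h(x)\le2l(x)/\delta$ to each tour through $x$, and each vertex is detached for just one $\sigma$. Averaging over $\sigma$ shows that for some $\sigma$,
\[
\OPT(T'_\sigma)\le\Bigl(1+\frac{2}{\delta\Lambda}\Bigr)\OPT(T')=(1+\eps)\OPT(T').
\]

Call the root branches of $T'_\sigma$ \emph{slices}. The non-root vertices of a slice occupy at most $\Lambda$ consecutive levels. The depths of its anchors therefore differ by a factor of at most $(1+\delta)^\Lambda\le8^{1/\eps}$.

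A slice with $a$ anchors is \emph{dense} if its demand is at least $aQ\,8^{1/\eps}/\eps$. For each anchor $x$ of a dense slice, put $\lceil d(x)/Q\rceil$ direct tours in $D_\sigma$. If $h_0$ is the least depth of an anchor in the slice, rounding up these counts costs at most
\[
a\,8^{1/\eps}h_0\le\eps\sum_x d(x)h(x)/Q .
\]
By~\eqref{eq:radial}, the slice is served within a factor $1+\eps$ of its optimum.

Let $I_\sigma$ consist of the other slices, with every anchor sprouted. It has at most $(1+8^{1/\eps}/\eps)n$ leaves and height at most $\Lambda+1$. Old vertices satisfy $l(x)\ge\delta h(x)/2\ge\gamma h(x)$. A new leaf at $x$ has depth at most $2h(x)$ and stem length $2\gamma h(x)$. So $I_\sigma$ is coarse.

To bound the cost of sprouting, give the tours serving $x$ consecutive intervals of the demand of its new leaves. Each tour meets at most two of these leaves, and so pays at most $4\gamma h(x)\le2\eps\,l(x)$ more. Sprouting thus increases the optimum by a factor of at most $1+2\eps$. This proves (i)--(iii).

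It remains to build the slices. Two traversals of $T$ find $S$, the points $p(v)$, and the levels of the anchors. A non-root vertex $y$ of $T'_\sigma$ lies fewer than $\Lambda$ levels above the anchor $x$ of some client $v$. Since $h(v)\le2h(x)$, the path from $y$ to $v$ contains at most $\Lambda+1/\delta\le2\Lambda$ points whose depth is a level. It therefore suffices to subdivide each edge of $T$ at its lowest $2\Lambda$ such points. Then perform a depth-first search, keeping the subdivision points of the current path on a stack. At each client, its anchor and the anchor's non-root ancestors in its slice are among the top $2\Lambda$ entries. This builds $T'_\sigma$ with $O(\Lambda n)$ operations.
\end{proof}

\section{Splitting Branches}\label{sec:split}

\subsection{Balanced Partitions}

To split a vertex, we need partitions that balance weights unknown to the algorithm. Random partitions would do. The following lemma provides a family whose size does not depend on the number of parts, so that we can try all of its members. Write $[m]=\{1,\dots,m\}$.

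\begin{lemma}\label{lem:sampler}
Let $B\ge2$ be a power of two. There is a set of $B^{18}$ \emph{seeds} with the following property. For every perfect square $m$, each seed determines a partition of $\Omega=[B]\times[m]$ into parts $\Omega_1,\dots,\Omega_m$ of size $B$, computable with $B^{O(1)}m$ operations. For every $w:\Omega\to\mathbb R$, a uniformly random seed satisfies
\[
\Ex\sum_{j=1}^m\Bigl(w(\Omega_j)-\frac{w(\Omega)}m\Bigr)^2\le2\sum_{\beta\in\Omega}w(\beta)^2 .
\]
\end{lemma}
\begin{proof}
Identify $[m]$ with $\mathbb Z_{\sqrt m}^2$. Consider the eight permutations that send $(x,y)$ to
\[
(x\pm2y,\,y),\qquad(x\pm(2y+1),\,y),\qquad(x,\,y\pm2x),\qquad(x,\,y\pm(2x+1)).
\]
For $u:[m]\to\mathbb R$, let $Au$ be the average of $u\circ\pi$ over these permutations $\pi$. The Margulis--Gabber--Galil expander bound~\cite[Theorem~8.2]{hlw} states that $\|Au\|_2\le\frac{5\sqrt2}{8}\|u\|_2$ whenever $u$ has mean zero. Put $\kappa=3\log_2B$. Since $(25/32)^3<1/2$, such a function satisfies $\|A^\kappa u\|_2^2\le\|u\|_2^2/B$.

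Identify the $8^\kappa=B^9$ words of length $\kappa$ in these permutations with the elements of a finite field $\mathbb F$, and identify $[B]$ with a subset of $\mathbb F$. A seed is a pair $(a,b)\in\mathbb F^2$. Let $\pi_i$ be the permutation given by the word $a+bi$, and set $\Omega_j=\{(i,\pi_i(j)):i\in[B]\}$. The words $a+bi$ are uniform and pairwise independent.

Let $u_i$ be the function $w(i,\cdot)$ minus its mean. The expectation in the lemma equals
\[
\Ex\Bigl\|\sum_i u_i\circ\pi_i\Bigr\|_2^2
=\sum_i\|u_i\|_2^2+\sum_{i\ne i'}\langle A^\kappa u_i,A^\kappa u_{i'}\rangle
\le\sum_i\|u_i\|_2^2+\frac1B\Bigl(\sum_i\|u_i\|_2\Bigr)^2 .
\]
By Cauchy--Schwarz this is at most $2\sum_i\|u_i\|_2^2\le2\sum_\beta w(\beta)^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:split}}

\lemsplit*
\begin{proof}
Set $\Delta=8\Lambda/(\eps\gamma^2)$ and $B=32\Delta^4$. The \emph{size} of a vertex is the number of clients below it. We work upward in $\Lambda$ rounds, with one seed per round. Round $i$ treats the vertices that are $\Lambda+1-i$ edges from $r$. When it starts, their children have size at most $K=(2B)^{i-1}$. This holds for $i=1$ because those children are leaves.

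\paragraph{One round.}
We split each treated vertex $x$ whose size $s$ exceeds $2BK$. Greedily gather its children into $q$ \emph{bundles} of total size less than $2K$ each, all but one having size at least $K$. Then $B<q\le2s/K$. Let $m$ be the least perfect square that is at least $q/B$, so that
\begin{equation}\label{eq:m}
m\le4q/B\le8s/(BK).
\end{equation}
Add empty bundles until there are $Bm$, and partition the bundles by Lemma~\ref{lem:sampler} with the seed of this round. Split $x$ accordingly, omitting copies that get no children. Every treated vertex now has size at most $2BK$, as the next round requires.

After the last round, every root branch has at most $(2B)^\Lambda=2^{O(\eps^{-5})}$ clients, and at most $\Lambda+1$ times as many edges. We list the outcomes of all $B^{18\Lambda}=2^{O(\eps^{-5})}$ sequences of seeds. Each outcome takes $\eps^{-O(1)}n'$ operations to compute. Since $(1+\eps/\Lambda)^\Lambda\le(1+\eps)^2$, it suffices to show that in every round some seed increases the optimum by a factor of at most $1+\eps/\Lambda$.

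\paragraph{Reassembling the tours.}
Let $\OPT$ be the optimum before the round. Take the solution of Lemma~\ref{lem:sparse} with parameter $\Delta$, and choose the seed at random. Fix a vertex $x$ of size $s$ that is split.

A \emph{piece} is a nonempty set consisting of all deliveries that one tour makes in the branch of one child of $x$. Its \emph{load} is their sum. There are $P\le s/\gamma$ pieces. A bundle contains at most $2K/\gamma$ of them, and a tour has at most $\Delta$.

Sort the pieces by non-increasing load and cut the list into classes $1,\dots,\Delta$ of $\lceil P/\Delta\rceil$ pieces each, where the last classes may be smaller or empty. Let $P_c$ be the number of pieces in class $c$. Remove each piece from its tour, leaving a \emph{slot} of the same class. Assign each tour through $x$ to one of the $m$ copies, independently and uniformly.

Let $X_{jc}$ be the number of class-$c$ pieces below copy $j$, and let $Y_{jc}$ be the number of class-$c$ slots in the tours assigned to copy $j$. At each copy, place as many pieces of class $c+1$ as possible into distinct slots of class $c$. Turn each unplaced piece into a new tour.

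No tour exceeds its capacity, since a slot receives no more load than it lost. The edges below the copies are used at most as often as before, and each old tour uses at most one copy of the stem of $x$. The cost therefore grows by at most $h(x)U_x$, where $U_x$ is the number of unplaced pieces. The vertices split in this round have disjoint branches, so these changes can be made at all of them simultaneously.

\paragraph{Counting unplaced pieces.}
Since $P_{c+1}\le P_c$,
\[
U_x= P_1+\sum_j\sum_{c<\Delta}\max\{0,X_{j,c+1}-Y_{jc}\}
\le P_1+\sum_{j,c}\Bigl|X_{jc}-\frac{P_c}m\Bigr|+\sum_{j,c}\Bigl|Y_{jc}-\frac{P_c}m\Bigr| .
\]
Here $P_1\le s/(\gamma\Delta)+1\le2s/(\gamma\Delta)$. For each $c$, apply Lemma~\ref{lem:sampler} with $w(\beta)$ equal to the number of class-$c$ pieces in bundle $\beta$. Summing over $c$ gives
\[
\Ex\sum_{j,c}\Bigl(X_{jc}-\frac{P_c}m\Bigr)^2\le2\cdot\frac{2K}\gamma\cdot P\le\frac{4Ks}{\gamma^2}.
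\]
If tour $t$ has $n_{tc}$ slots of class $c$, independence gives
\[
\Ex\sum_{j,c}\Bigl(Y_{jc}-\frac{P_c}m\Bigr)^2\le\sum_{t,c}n_{tc}^2\le\Delta P\le\frac{\Delta s}\gamma .
\]
Each sum over $j$ and $c$ has $m\Delta$ terms. By Cauchy--Schwarz and~\eqref{eq:m},
\[
\Ex\,U_x\le\frac{2s}{\gamma\Delta}+\sqrt{\frac{32\Delta s^2}{B\gamma^2}}+\sqrt{\frac{8\Delta^2s^2}{BK\gamma}}\le\frac{4s}{\gamma\Delta}.
\]

Each of the $s$ clients below $x$ has depth at least $h(x)$. By~\eqref{eq:depths}, the products $s\,h(x)$ therefore sum to at most $\OPT/\gamma$ over the vertices split in this round. The expected cost of the new solution is at most
\[
\Bigl(1+\frac1{\gamma\Delta}+\frac4{\gamma^2\Delta}\Bigr)\OPT\le\Bigl(1+\frac\eps\Lambda\Bigr)\OPT,
\]
so some seed has the required property.
\end{proof}

\section{Solving Small Branches}\label{sec:small}

Fix a coarse instance with $\nu$ vertices. Put $M=1/(\eps\gamma)=4\eps^{-5}$ and $L=4M^3$.

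\subsection{Simple Loads}

A number is \emph{round} if it equals $a2^i$ for integers $0\le a\le2L$ and $0\le i\le\log_2Q$. An integer $\phi\in[1,Q]$ can be changed to a round number, in either direction, with error at most $\phi/L$. Indeed, if $\phi>2L$, choose $i$ with $L2^i\le\phi<2L2^i$ and round to a multiple of $2^i$.

The \emph{base numbers} are the round numbers, the demands, and $Q$. A number is \emph{simple} if it has the form $\sum_{i=1}^{2L}c_ib_i$, where the $b_i$ are base numbers, not necessarily distinct, and the $c_i$ are integers with $|c_i|\le M$. There are at most $(M\nu\log_2(2Q))^{O(M^3)}$ simple numbers.

A \emph{plan} is a solution in which a client may receive more than its demand. As before, a tour delivers at most $Q$ and pays to reach the clients to which it delivers a positive amount.

\begin{lemma}\label{lem:simple}
There is a plan of cost at most $(1+2\eps)\OPT$ in which each client is served by at most $M+1$ tours, and the total that any tour delivers to any set of clients is simple.
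\end{lemma}
\begin{proof}
Take the solution of Lemma~\ref{lem:sparse} with $\Delta=M$. It costs at most $(1+\eps)\OPT$, and its incidence graph has maximum degree at most $M$. Let $\phi_e$ be the amount delivered on edge $e$ of this graph. We will cut the graph into small blocks, round the amounts between blocks, and send the rounding errors to a few clients that get tours of their own.

\paragraph{Forming blocks.}
Initially every vertex of the incidence graph is a block. A block is \emph{frozen} once it contains at least $M$ clients. As in Kruskal's algorithm, scan the edges by non-increasing $\phi_e$, skipping those whose ends are in the same block. If neither end of $e$ is in a frozen block, merge the two blocks and call $e$ a \emph{tree edge}. Otherwise call $e$ a \emph{border edge}, and choose a currently frozen block at one of its ends as its \emph{owner}.

Frozen blocks never change, so the border edges are exactly the edges between different final blocks. Each block is spanned by its tree edges and has fewer than $2M$ clients. It therefore has at most $4M^2$ vertices and meets at most $L$ edges. For a frozen block, let $\mu$ be the least amount on its tree edges. By the scanning order, every edge that the block owns has amount at most $\mu$.

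In each frozen block, call a client $z$ of least depth the \emph{sink}. Add a direct tour that delivers $d(z)$ to it. By~\eqref{eq:depths}, these tours cost at most $\OPT/(\gamma M)=\eps\OPT$ in total. The nonnegative amounts on the original incidence graph now need to satisfy only two kinds of constraints: they sum to at most $Q$ at each tour, and to at least $d(v)$ at each client $v$ that is not a sink.

\paragraph{Rounding the border.}
Change the amount on each border edge to a round number. Round up if the owner contains the edge's tour, and down if the owner contains its client. This can harm only the constraint at the owner's end. Hence all violations occur in frozen blocks, and those in one block total at most $L\cdot\mu/L=\mu$.

Suppose that the constraint at $w$ is violated by $a$. Along the path of tree edges from $w$ to the sink, change the amounts alternately by $-a$ and $+a$. Begin with $-a$ if $w$ is a tour and with $+a$ if it is a client. This repairs $w$ and preserves the sum at every other vertex except the sink. All repairs together lower a tree edge by at most $\mu$, so the amounts remain nonnegative. Thus the round amounts on the border edges extend to a feasible choice of all amounts.

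\paragraph{Choosing amounts inside blocks.}
Fix the border amounts. For one block, the feasible amounts on its internal edges form a nonempty polyhedron in the nonnegative orthant. Choose an extreme point of it. The constraint matrix consists, up to signs, of unit rows and rows of the incidence matrix of a bipartite graph, so it is totally unimodular. Each coordinate of the extreme point is therefore a combination of the right-hand sides with coefficients in $\{0,\pm1\}$.

List $Q$ once for each tour of the block, $d(v)$ for each of its clients, and the amount on each border edge that meets it. This list has at most $4M^2+L\le2L$ base numbers. A border edge has only one end in the block, so each entry occurs in at most one right-hand side. Consequently, the amount on every edge meeting the block is a $\{0,\pm1\}$-combination of the list. A tour has at most $M$ edges, and all of them meet its block, so every sum of its deliveries is simple. The same is clearly true of the added direct tours. No original tour has gained a client, so the cost bound holds.
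\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}

We use the following theorem of Frank and Tardos~\cite{ft}. Given $w\in\mathbb Q^k$ and a positive integer $N$, a strongly polynomial algorithm finds $\bar w\in\mathbb Z^k$ with $\|\bar w\|_\infty\le2^{4k^3}N^{k(k+2)}$ such that $w\cdot b$ and $\bar w\cdot b$ have the same sign for every $b\in\mathbb Z^k$ with $\|b\|_1\le N-1$.

\lemsmall*
\begin{proof}
Apply this theorem to the vector consisting of the client demands and $Q$, with $N=2\nu+1$. The new demands are positive and at most the new capacity. Every comparison between $d(U)$ and $jQ$ with $0\le j\le\nu$ is preserved, and for $j>\nu$ we have $d(U)\le jQ$ both before and after. By~\eqref{eq:hall}, the two instances admit the same families of client sets, and so have the same optimum.

We solve the new instance, keep the client sets of its tours, recompute the deliveries by a maximum flow, and cancel the cycles of the incidence graph. It thus suffices to find a solution of the stated cost when $\log Q=O(\nu^3)$.

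\paragraph{The dynamic program.}
Let $P=(M+1)\nu$. A \emph{profile} is a multiset of at most $P$ simple numbers in $[1,Q]$ that has at most $M$ distinct values. There are $(M\nu)^{O(M^4)}=(\nu/\eps)^{O(\eps^{-20})}$ profiles. For a vertex $x\ne r$ and a profile $A$, define
\[
F_x(A)=\min\Bigl\{|A|\,l(x)+k\,h(x)+\sum_{y\text{ child of }x}F_y(A_y)\Bigr\}.
\]
The minimum is over integers $0\le k\le P$ and profiles $A_y$, subject to the following conditions. Form one bin of capacity $a$ for each element $a$ of $A$, and $k$ bins of capacity $Q$.
\begin{itemize}
\item If $x$ is a leaf, the bins must have total capacity at least $d(x)$.
\item Otherwise, the multiset union of the $A_y$ must be a profile, and its elements must pack into the bins without being divided.
\end{itemize}
The value of the program is the sum of $F_x(\emptyset)$ over the children $x$ of $r$.

Every sub-multiset of a profile is a profile. So we can find the cheapest choice of the $A_y$ for each possible union by adding one child at a time. Likewise, we can test a packing by filling one bin at a time and recording the sub-multiset packed so far. The number of operations is polynomial in $P$ and the number of profiles.

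\paragraph{The value is attained.}
We claim that, at cost at most $F_x(A)$, the demand of $T_x$ can be met by some complete tours together with one partial tour of load at most $a$ for each element $a$ of $A$. A partial tour pays only for edges in the branch of $x$.

At a leaf, divide the demand among the bins. At any other vertex, use induction and merge the partial tours of the children according to the packing. A bin from $A$ becomes a partial tour at additional cost at most $l(x)$. Each of the other $k$ bins becomes a complete tour at additional cost at most $h(x)$. This proves the claim. Tracing back through the table therefore gives a solution, with at most $P\nu$ tours, that costs at most the value of the program.

\paragraph{The value is near-optimal.}
Take the plan of Lemma~\ref{lem:simple}. For $x\ne r$, let $Z_x$ be the multiset of positive loads that its tours deliver within $T_x$. These loads are simple, and the plan costs $\sum_x|Z_x|\,l(x)$. The plan has at most $P$ tour--client incidences.

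For an internal vertex $x\ne r$, list the elements of the multisets $Z_y$ of its children as $a_1\ge\dots\ge a_p$, where $p\le P$. Let $g=\lfloor p/M\rfloor$. Drop $a_1,\dots,a_g$. Replace each remaining $a_i$ by $a_{i'}$, where $i'$ is the largest multiple of $g+1$ that is at most $i$. At most $p/(g+1)\le M$ distinct values remain, and
\begin{equation}\label{eq:group}
a_i\le a_{i'}\le a_{i-g}.
\end{equation}
For each child $y$, let $A_y$ consist of the replacements of the elements of $Z_y$, and let $k_y$ be the number of its elements that were dropped. For a child $y$ of $r$, let $A_y=\emptyset$ and $k_y=|Z_y|$.

These choices are allowed in the recurrence. By the left inequality of~\eqref{eq:group}, the bins given by $A_x$ and $k_x$ arise by enlarging the elements of $Z_x$. At a leaf, their total capacity is therefore at least $d(x)$. At an internal vertex, the plan packs $a_1,\dots,a_p$ into bins with capacities $Z_x$. By the right inequality, the replacement of $a_i$ fits in the place of $a_{i-g}$.

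With these choices, the value exceeds the cost of the plan by $h(x)$ for each element dropped at $x$. The elements dropped at $x$ contribute
\[
g\,h(x)\le\frac1M\sum_{y\text{ child of }x}|Z_y|\,h(y)\le\eps\sum_{y\text{ child of }x}|Z_y|\,l(y).
\]
Summing over $x$, the value of the program is at most $(1+\eps)(1+2\eps)\OPT\le(1+\eps)^3\OPT$.
\end{proof}

\section{The Dependence on $\eps$}\label{sec:lower}

\thmlower*
\begin{proof}
Under the hypothesis, {\sc Subset Sum} with $k$ items cannot be decided in time $2^{o(k)}$ times a polynomial in the input length~\cite{jll}. The same holds for {\sc Partition}, since the usual reduction adds only a constant number of items.

Given positive integers $a_1,\dots,a_k$ with sum $2Q$, join the depot to a hub, and join the hub to $k$ leaves with these demands. Give every edge length $1$. A nonempty tour costs one more than the number of clients it serves, and at least two tours are needed. Hence $\OPT=k+2$ if the integers can be divided into two sets of sum $Q$, and $\OPT\ge k+3$ otherwise. An approximation scheme run with $\eps=1/(k+3)$ distinguishes the two cases.
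\end{proof}

\begin{thebibliography}{99}

\bibitem{acl}
Anna Adamaszek, Artur Czumaj, and Andrzej Lingas.
\newblock PTAS for $k$-tour cover problem on the plane for moderately large values of $k$.
\newblock {\em International Journal of Foundations of Computer Science}, 21(6):893--904, 2010.

\bibitem{asano}
Tetsuo Asano, Naoki Katoh, and Kazuhiro Kawashima.
\newblock A new approximation algorithm for the capacitated vehicle routing problem on a tree.
\newblock {\em Journal of Combinatorial Optimization}, 5(2):213--231, 2001.

\bibitem{baker}
Brenda~S. Baker.
\newblock Approximation algorithms for NP-complete problems on planar graphs.
\newblock {\em Journal of the ACM}, 41(1):153--180, 1994.

\bibitem{becker}
Amariah Becker.
\newblock A tight 4/3 approximation for capacitated vehicle routing in trees.
\newblock In {\em APPROX/RANDOM}, 2018. arXiv:1804.08791.

\bibitem{beckerpaul}
Amariah Becker and Alice Paul.
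\newblock A framework for vehicle routing approximation schemes in trees.
\newblock In {\em WADS}, 2019. arXiv:1807.04308.

\bibitem{dror}
Moshe Dror and Pierre Trudeau.
\newblock Split delivery routing.
\newblock {\em Naval Research Logistics}, 37(3):383--402, 1990.

\bibitem{fl}
Wenceslas Fernandez de la Vega and George~S. Lueker.
\newblock Bin packing can be solved within $1+\eps$ in linear time.
\newblock {\em Combinatorica}, 1(4):349--355, 1981.

\bibitem{ft}
Andr\'as Frank and \'Eva Tardos.
\newblock An application of simultaneous Diophantine approximation in combinatorial optimization.
\newblock {\em Combinatorica}, 7(1):49--65, 1987.

\bibitem{friggstad}
Zachary Friggstad, Fabrizio Grandoni, Ramin Mousavi, Kinter Ren, and Mohammad~R. Salavatipour.
\newblock A PTAS for Euclidean capacitated vehicle routing.
\newblock arXiv:2611.19018, 2026.

\bibitem{haimovich}
M.~Haimovich and A.~H.~G. Rinnooy~Kan.
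\newblock Bounds and heuristics for capacitated routing problems.
\newblock {\em Mathematics of Operations Research}, 10(4):527--542, 1985.

\bibitem{hamaguchi}
Shin-ya Hamaguchi and Naoki Katoh.
\newblock A capacitated vehicle routing problem on a tree.
\newblock In {\em ISAAC}, pages 399--407, 1998.

\bibitem{hlw}
Shlomo Hoory, Nathan Linial, and Avi Wigderson.
\newblock Expander graphs and their applications.
\newblock {\em Bulletin of the American Mathematical Society}, 43(4):439--561, 2006.

\bibitem{jll}
Klaus Jansen, Felix Land, and Kati Land.
\newblock Bounding the running time of algorithms for scheduling and packing problems.
\newblock {\em SIAM Journal on Discrete Mathematics}, 30(1):343--366, 2016.

\bibitem{js}
Aditya Jayaprakash and Mohammad~R. Salavatipour.
\newblock Approximation schemes for capacitated vehicle routing on graphs of bounded treewidth, bounded doubling, or highway dimension.
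\newblock {\em ACM Transactions on Algorithms}, 19(2), 2023. arXiv:2106.15034.

\bibitem{labbe}
Martine Labb\'e, Gilbert Laporte, and H\'el\`ene Mercure.
\newblock Capacitated vehicle routing on trees.
\newblock {\em Operations Research}, 39(4):616--622, 1991.

\bibitem{mz}
Claire Mathieu and Hang Zhou.
\newblock A PTAS for capacitated vehicle routing on trees.
\newblock {\em ACM Transactions on Algorithms}, 19(2), Article 17, 2023. arXiv:2111.03735.

\bibitem{mzunsplit}
Claire Mathieu and Hang Zhou.
\newblock A tight $(1.5+\eps)$-approximation for unsplittable capacitated vehicle routing on trees.
\newblock In {\em ICALP}, 2023. arXiv:2202.05691.

\bibitem{zhao}
Jingyang Zhao and Mingyu Xiao.
\newblock Tight approximations for fixed-order vehicle routing with stochastic demands.
\newblock arXiv:2610.16802, 2026.

\end{thebibliography}

\end{document}
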